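\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof of the central limit theorem for linear eigenvalue
statistics of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of the random graph $\mathbf G(n,p/n)$ and let
$G(z)=(z-iA)^{-1}$. We give a short proof of the results of Shcherbina and Tirozzi:
the Wick relations for the fluctuations of $\sum_k e^{-uG_{kk}(z)}$ and of $\Tr G(z)$, and the
central limit theorem for $\Tr\varphi(A)$ with a twice differentiable $\varphi$ of at most exponential
growth. All three statistics are integrals of the sums $\sum_k\prod_j(e^{t_jA})_{kk}$.
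The cumulants of these sums are given by a series over connected graphs which converges for all $p$ and
all complex $t_j$. The theorems then follow by dominated convergence.
\end{abstract}

\section{Introduction}\label{s:1}

Through its adjacency matrix, every random graph defines an ensemble of random matrices. This paper
concerns the binomial random graph with bounded mean degree (see \cite{JLR}). Fix $p>0$.
For $n>p$ let $A=\{a_{ij}\}_{i,j=1}^n$ be the symmetric matrix with zero diagonal whose entries
above the diagonal are independent, with
\begin{equation}\label{A}
\mathbf P\{a_{ij}=1\}=1-\mathbf P\{a_{ij}=0\}=q,\qquad q=p/n .
\end{equation}
The linear eigenvalue statistic with test function $\varphi$ is $\mathcal N_n[\varphi]=\Tr\varphi(A)$.

The first order behavior of these statistics was found by Bauer and Golinelli \cite{BG} for
polynomial $\varphi$. Khorunzhy, Shcherbina and Vengerovsky \cite{KSV} described the limiting
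eigenvalue distribution by means of the resolvent and a nonlinear function of its diagonal,
\begin{equation}\label{f}
G(z)=(z-iA)^{-1},\qquad f_n(z,u)=\frac1n\sum_{k=1}^ne^{-uG_{kk}(z)},\qquad \Re z>0 .
\end{equation}
Shcherbina and Tirozzi \cite{ST} then showed that the fluctuations are Gaussian on the scale $n^{1/2}$.

To state their results, write $\xi^\circ=\xi-\E\{\xi\}$. By a \emph{statistic} we mean a complex
function of $A$ defined for every $n$. We say that a family of statistics \emph{satisfies the Wick
relations} if for all $m$ and all members $S_1,\dots,S_m$ of the family the finite limit
\begin{equation}\label{M}
M_m(S_1,\dots,S_m)=\lim_{n\to\infty}n^{-m/2}\,\E\{S_1^\circ\cdots S_m^\circ\}
\end{equation}
exists and, for $m\ge2$ and with $M_0=1$,
\begin{equation}\label{wick}
M_m(S_1,\dots,S_m)=\sum_{j=2}^mM_2(S_1,S_j)\,M_{m-2}(S_2,\dots,S_{j-1},S_{j+1},\dots,S_m).
\end{equation}
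Since $M_1=0$, the recursion (\ref{wick}) is equivalent to
\begin{equation}\label{pair}
M_m(S_1,\dots,S_m)=\sum_{\pi}\prod_{\{i,j\}\in\pi}M_2(S_i,S_j),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ into pairs.

\begin{theorem}\label{t:1}
For the ensemble (\ref{A}), the statistics $nf_n(z,u)$ with $\Re z>0$ and $u\in\mathbb C$
satisfy the Wick relations.
\end{theorem}

\begin{theorem}\label{t:2}
For the ensemble (\ref{A}), the statistics $\Tr G(z)$ with $\Re z>0$ satisfy the Wick relations.
The real and imaginary parts of $n^{-1/2}(\Tr G(z))^\circ$ converge jointly in distribution to a
centered Gaussian vector.
\end{theorem}

\begin{theorem}\label{t:3}
Let $\varphi:\mathbb R\to\mathbb R$ have two derivatives, and suppose that
\[\varphi,\ \varphi',\ \varphi''\in L^2(\mathbb R,\cosh^{-2}(c\lambda)\,d\lambda)\]
for some $c>0$. Then for the ensemble (\ref{A}) the finite limit
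$V[\varphi]=\lim_{n\to\infty}n^{-1}\mathbf{Var}\{\mathcal N_n[\varphi]\}$ exists, and
$n^{-1/2}\mathcal N_n[\varphi]^\circ$ converges in distribution, and with all moments, to the centered
Gaussian law of variance $V[\varphi]\ge0$.
\end{theorem}

These are Theorems 2--4 of \cite{ST}. The convergence of moments in Theorem \ref{t:3} is a small
addition which the proof gives for free.

In \cite{ST}, Theorem \ref{t:1} is proved by the cavity method. The moments are shown to satisfy
approximate integral equations with a Bessel kernel. These are solved for large $\Re z$, and the result is
continued analytically. Theorem \ref{t:3} takes two more stages. An induction leads from resolvents to
polynomials. Polynomials are then used as a dense set in a weighted Sobolev space, with the help of a
variance bound that relies on a moment estimate from \cite{BG}.

For polynomial $\varphi$ one can instead count walks. This was done by Vengerovsky \cite{V} for the
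covariance, by Khorunzhiy \cite{Kh} for cumulants, and in more general ensembles by Benaych-Georges,
Guionnet and Male \cite{BGM} and by Zhu and Zhu \cite{ZZ}. In \cite{BGM} the trace of the resolvent is treated
by a separate martingale argument. The recent work \cite{HNOS} on spatial networks also
treats polynomials first and then approximates in the Sobolev space of \cite{ST}. The shortest earlier
route to Theorem \ref{t:3} known to us is thus a walk count followed by the extension argument of \cite{ST}.
For Theorem \ref{t:1} we know only the original proof.

Our observation is that the walk count can be carried out for the exponentials themselves, and
that it then serves all three theorems at once. For $r\ge1$ and $\tau=(t_1,\dots,t_r)\in\mathbb C^r$ put
\begin{equation}\label{F}
F_\tau=F_\tau(A)=\sum_{k=1}^n\prod_{j=1}^r(e^{t_jA})_{kk},\qquad |\tau|=|t_1|+\dots+|t_r| .
\end{equation}
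The proof has three steps.
\begin{itemize}
\item Every joint cumulant of the $F_\tau$, divided by $n$, converges (Lemma \ref{l:1}). The reason is that
the walks on $v$ given vertices have total weight only exponential in $v$, while the choice of the
vertices brings a factor $1/v!$. This one fact gives the existence of the covariance, the Wick
relations for the $F_\tau$, and the exponential moments needed in the next step.
\item For the relevant $\tau$, the $L^m$ norm of $n^{-1/2}F_\tau^\circ$ is at most $C|\tau|$ (Lemma \ref{l:2}).
\item The Wick relations are multilinear, so by dominated convergence they pass to integrals of the
$F_\tau$ (Proposition \ref{p:1}). The statistics in Theorems \ref{t:1}--\ref{t:3} are such integrals.
\end{itemize}
We need no cavity equations, analytic continuation, polynomial approximation or martingale central limit
theorem, and no results of \cite{BG,KSV,ST}.

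Several ingredients are borrowed. The use of connectedness to bound cumulants of subgraph counts is
classical; see \cite{J}, \cite[Chapter 6]{JLR} and \cite{Kh}. Passing from $\Tr e^{itA}$ to other test
functions by Fourier integration is familiar from Lytova and Pastur \cite{LP}. Lemma \ref{l:2} adapts the
variance estimate of \cite{ST}, which also combines the removal of a row, Duhamel's formula and the positivity of the
entries. Dividing $\varphi$ by $\cosh(c\lambda)$ is an idea from \cite{ST} as well. Apart from textbook
facts on cumulants and Fourier integrals, the only result we quote is Burkholder's inequality.

\section{Proofs}\label{s:2}

Joint cumulants and moments are related by
\begin{align}
\kappa(\xi_1,\dots,\xi_m)&=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\Big\{\prod_{j\in I}\xi_j\Big\},
\label{cum}\\
\E\{\xi_1\cdots\xi_m\}&=\sum_\pi\prod_{I\in\pi}\kappa(\xi_j:j\in I),\label{mom}
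\end{align}
where $\pi$ runs over all partitions of $\{1,\dots,m\}$. The cumulant is multilinear, and it vanishes
if its arguments split into two nonempty groups independent of each other
(see \cite[Section 6.1]{JLR}). In particular, for $m\ge2$ it is unchanged by centering.

\begin{lemma}\label{l:1}
For all $m\ge1$ and all $\tau_1,\dots,\tau_m$, the sequence $n^{-1}\kappa(F_{\tau_1},\dots,F_{\tau_m})$ has a
finite limit as $n\to\infty$. Consequently, the statistics $F_\tau$ satisfy the Wick relations.
\end{lemma}

\textit{Proof.} Let $K_v$ be the complete graph on $\{1,\dots,v\}$. For a subgraph $H$ of $K_n$ let $a_H$
be the product of the $a_{ij}$ over the edges of $H$. Expand the exponentials in (\ref{F}). We get a sum
over a vertex $k$ and $r$ closed walks in $K_n$ starting at $k$, of lengths $\ell_1,\dots,\ell_r\ge0$.
Since $a_{ij}^2=a_{ij}$, each term equals the weight $\prod_jt_j^{\ell_j}/\ell_j!$ times $a_H$, where $H$ is the
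connected graph traced by the walks. Collecting terms, we obtain the finite sum
\[
F_\tau=\sum_{H\subset K_n\text{ connected}}w_\tau(H)\,a_H ,
\]
in which $H$ may be a single vertex. The coefficient $w_\tau(H)$ depends only on $\tau$ and the isomorphism class
of $H$. At most $v^\ell$ walks of length $\ell$ start at a given vertex of $K_v$, so
\begin{equation}\label{w}
\sum_{H\subset K_v\text{ connected}}|w_\tau(H)|\le v\prod_{j=1}^r\sum_{\ell\ge0}\frac{(v|t_j|)^\ell}{\ell!}=ve^{v|\tau|}.
\end{equation}

Now expand the cumulant by multilinearity and group the terms according to the vertex set of
$H_1\cup\dots\cup H_m$. By symmetry,
\[
\kappa(F_{\tau_1},\dots,F_{\tau_m})=\sum_{v=1}^n\binom nvP_v(q),\qquad
P_v(q)=\sum_{H_1,\dots,H_m}\kappa(a_{H_1},\dots,a_{H_m})\prod_{j=1}^mw_{\tau_j}(H_j),
\]
where the last sum is over connected graphs whose union has vertex set $\{1,\dots,v\}$.

If the union is disconnected, the $a_{H_j}$ split into two independent groups and their cumulant vanishes.
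If it is connected, it has at least $v-1$ edges, and so each product of expectations in (\ref{cum})
is a power of $q$ with exponent at least $v-1$. Hence $P_v(q)=q^{v-1}Q_v(q)$, where $Q_v$ is a polynomial
independent of $n$. By (\ref{w}),
\[
|Q_v(q)|\le C_mv^me^{vT}\quad(0\le q\le1),\qquad T=|\tau_1|+\dots+|\tau_m|,
\]
with $C_m$ depending only on $m$. Since $\sum_vv^me^{vT}p^{v-1}/v!<\infty$, dominated convergence gives
\begin{equation}\label{series}
\frac1n\kappa(F_{\tau_1},\dots,F_{\tau_m})
=\sum_{v=1}^n\frac{n(n-1)\cdots(n-v+1)}{n^v}\,\frac{p^{v-1}}{v!}\,Q_v(p/n)
\longrightarrow\sum_{v\ge1}\frac{p^{v-1}}{v!}\,Q_v(0).
\end{equation}

It follows that the cumulants of the variables $n^{-1/2}F_\tau^\circ$ converge for $m=2$ and are
$O(n^{1-m/2})$ for $m\ge3$. They vanish for $m=1$. So only pairings survive in (\ref{mom}) as $n\to\infty$,
which is (\ref{pair}). $\square$

\medskip

For $c\ge0$ let $\mathcal T_c$ consist of all tuples $\tau$, of any length, with purely imaginary entries,
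together with all one-term tuples $(t)$ with $|\Re t|\le c$. We write $\|\xi\|_m=(\E|\xi|^m)^{1/m}$ for
random variables and $\|y\|$ for the Euclidean norm of a vector.

\begin{lemma}\label{l:2}
For all $m\ge2$ and $c\ge0$ there is a constant $C=C(m,c,p)$ such that
\[\|n^{-1/2}F_\tau^\circ\|_m\le C|\tau|\qquad\text{for all $n$ and all $\tau\in\mathcal T_c$.}\]
\end{lemma}

\textit{Proof.} Let $A^{(k)}$ be $A$ with its $k$-th row and column replaced by zeros. Let $e_1$ be the
first coordinate vector, and put
\[B=A^{(1)},\qquad a=Ae_1,\qquad Y=(e^{bA})_{11},\qquad b=2(c+1).\]
By symmetry $\E\{Y^m\}=n^{-1}\E\{F_{(b,\dots,b)}\}$, with $b$ repeated $m$ times. So $\|Y\|_m$ is bounded
in $n$, by Lemma \ref{l:1} for the first cumulant.

For $D\in\{A,B\}$, $y\in\{e_1,a\}$ and $|\Re t|\le c$ we have
\begin{equation}\label{vec}
\|e^{tD}y\|=\|e^{(\Re t)D}y\|\le\|e^{cA}y\|\le\|e^{(c+1)A}e_1\|=Y^{1/2}.
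\end{equation}
Here we used that $D$ is real symmetric, and that $0\le D\le A$ and $0\le y\le e^Ae_1$ entry by entry.
Since $A-B=e_1a^T+ae_1^T$, Duhamel's formula gives
\[
(e^{tA}-e^{tB})_{kk}=t\int_0^1\Big((e^{stA}e_1)_k(e^{(1-s)tB}a)_k+(e^{stA}a)_k(e^{(1-s)tB}e_1)_k\Big)ds .
\]
The Schwarz inequality and (\ref{vec}) yield $\sum_k|(e^{tA}-e^{tB})_{kk}|\le2|t|Y$. Therefore
\begin{equation}\label{lip}
|F_\tau(A)-F_\tau(A^{(1)})|\le2|\tau|\,Y,\qquad\tau\in\mathcal T_c .
\end{equation}
This is immediate for $r=1$. For imaginary $t_j$ all factors in (\ref{F}) have modulus at most one, so the
difference of two products is bounded in modulus by the sum of the moduli of the differences of their factors.

Let $\E_k$ be the conditional expectation given the first $k$ rows of $A$, and let
$d_k=(\E_k-\E_{k-1})F_\tau(A)$, so that $F_\tau^\circ=d_1+\dots+d_n$. The entries revealed at step $k$ do
not occur in $A^{(k)}$, hence $(\E_k-\E_{k-1})F_\tau(A^{(k)})=0$. By symmetry and (\ref{lip}),
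\[\|d_k\|_m\le2\|F_\tau(A)-F_\tau(A^{(k)})\|_m\le4|\tau|\,\|Y\|_m .\]
Burkholder's inequality \cite{Bu} states that any martingale differences satisfy
$\|\sum_kd_k\|_m\le C_m'\|(\sum_k|d_k|^2)^{1/2}\|_m$ for $1<m<\infty$, with $C_m'$ depending only on $m$.
Together with the triangle inequality in $L^{m/2}$ it gives
\[\|F_\tau^\circ\|_m\le C_m'\Big(\sum_{k=1}^n\|d_k\|_m^2\Big)^{1/2}\le4C_m'\,n^{1/2}\,|\tau|\,\|Y\|_m .\qquad\square\]

\medskip

Call a statistic $S$ \emph{admissible} if, for some $c\ge0$ and some complex Borel measure $\mu$ on
$\mathcal T_c$ independent of $n$,
\begin{equation}\label{adm}
S=\int F_\tau\,\mu(d\tau),\qquad\int(1+|\tau|)\,|\mu|(d\tau)<\infty .
\end{equation}
Admissible statistics form a vector space. It is closed under conjugation, because
$\overline{F_\tau}=F_{\bar\tau}$.

\begin{proposition}\label{p:1}
Admissible statistics satisfy the Wick relations. If $S$ is admissible and real, then $n^{-1/2}S^\circ$
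converges in distribution, and with all moments, to the centered Gaussian law of variance $M_2(S,S)$.
\end{proposition}

\textit{Proof.} Let $S_1,\dots,S_m$, $m\ge2$, correspond to measures $\mu_1,\dots,\mu_m$ on a common
$\mathcal T_c$. For fixed $n$ we have $|F_\tau|\le ne^{cn}$ on $\mathcal T_c$, so Fubini's theorem gives
\[
n^{-m/2}\E\{S_1^\circ\cdots S_m^\circ\}
=\int n^{-m/2}\E\{F_{\tau_1}^\circ\cdots F_{\tau_m}^\circ\}\,\mu_1(d\tau_1)\cdots\mu_m(d\tau_m).
\]
By H\"older's inequality and Lemma \ref{l:2}, the integrand is bounded by the integrable function
$C^m|\tau_1|\cdots|\tau_m|$. By Lemma \ref{l:1} it converges pointwise to
$\sum_\pi\prod_{\{i,j\}\in\pi}M_2(F_{\tau_i},F_{\tau_j})$, the sum being over pairings.
Dominated convergence now gives (\ref{M}) and (\ref{pair}), with
\begin{equation}\label{cov}
M_2(S_i,S_j)=\iint M_2(F_\sigma,F_\tau)\,\mu_i(d\sigma)\,\mu_j(d\tau).
\end{equation}
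For $S_1=\dots=S_m=S$ real, (\ref{pair}) gives the moments of the centered Gaussian law of variance
$M_2(S,S)$. This law is determined by its moments, so convergence in distribution follows. $\square$

\medskip

It remains to write each of the three statistics in the form (\ref{adm}).

\medskip

\textit{Proof of Theorem \ref{t:1}.} Let $x=\Re z>0$. Since $G(z)=\int_0^\infty e^{-zs}e^{isA}ds$, expanding
$e^{-uG_{kk}}$ in powers of $u$ gives
\[
nf_n(z,u)-n=\sum_{r\ge1}\frac{(-u)^r}{r!}\int_{[0,\infty)^r}e^{-z(s_1+\dots+s_r)}
F_{(is_1,\dots,is_r)}\,ds_1\cdots ds_r .
\]
The right side is an integral against a measure $\mu$ on $\mathcal T_0$ with
\[
\int(1+|\tau|)\,|\mu|(d\tau)=\sum_{r\ge1}\frac{|u|^r}{r!}\big(x^{-r}+rx^{-r-1}\big)<\infty .
\]
So $nf_n(z,u)-n$ is admissible. The constant $n$ disappears on centering, and Proposition \ref{p:1}
applies. $\square$

\medskip

\textit{Proof of Theorem \ref{t:2}.} The statistic $\Tr G(z)=\int_0^\infty e^{-zs}F_{(is)}\,ds$ is
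admissible, and hence so is every real linear combination of its real and imaginary parts. Apply
Proposition \ref{p:1} and the Cram\'er--Wold theorem. $\square$

\medskip

\textit{Proof of Theorem \ref{t:3}.} Put $g(\lambda)=\varphi(\lambda)/\cosh(c\lambda)$. The first two
derivatives of $1/\cosh(c\lambda)$ are bounded by constant multiples of $1/\cosh(c\lambda)$, so
$g,g',g''\in L^2(\mathbb R)$. By the Schwarz inequality and Plancherel's theorem, the Fourier transform of $g$
satisfies
\[
\Big(\int(1+|s|)\,|\widehat g(s)|\,ds\Big)^2\le\int\frac{ds}{(1+|s|)^2}\int(1+|s|)^4|\widehat g(s)|^2ds<\infty .
\]
As $g$ is continuous, the inversion formula $g(\lambda)=\int\widehat g(s)e^{is\lambda}ds$ holds for every
$\lambda$. Multiplying it by $\cosh(c\lambda)$ and summing over the eigenvalues of $A$, we get
\[
\mathcal N_n[\varphi]=\frac12\int\widehat g(s)\big(F_{(c+is)}+F_{(-c+is)}\big)\,ds .
\]
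Thus $\mathcal N_n[\varphi]$ is admissible, and Proposition \ref{p:1} completes the proof. $\square$

\medskip

\textit{Remark.} The proof in \cite{ST} describes the limiting covariance by an integral equation, which we
do not derive. Our proof gives a different description. For connected graphs $H,H'$, with $e(\cdot)$ denoting the
number of edges, $\kappa(a_H,a_{H'})=q^{e(H\cup H')}-q^{e(H)+e(H')}$. So (\ref{series}) reads
\[
M_2(F_\sigma,F_\tau)=\sum_{v\ge2}\frac{p^{v-1}}{v!}\sum_{H,H'}w_\sigma(H)\,w_\tau(H'),
\]
where the inner sum is over pairs of trees that have a common edge and whose union is a tree with vertex
set $\{1,\dots,v\}$. The series converges absolutely for every $p$. Together with (\ref{cov}) it determines all
the limits in Theorems \ref{t:1}--\ref{t:3}.

\end{document}
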